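\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{maintheorem}{Theorem A}
\newtheorem*{corollaryb}{Corollary B}
\newtheorem*{corollaryc}{Corollary C}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Ricci-flat anti-self-dual 4-manifolds of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every complete, non-compact, non-flat Ricci-flat anti-self-dual 4-manifold with square-integrable curvature is shown to be a finite quotient of a hyperk\"ahler gravitational instanton, and the groups which occur are determined for each asymptotic type. No hypothesis is made on the geometry at infinity. The quotient is K\"ahler whenever its volume grows faster than $r^{4/3}$. This exponent is sharp: there are exactly three non-K\"ahler cases, one of type ALH and two of type ALH$^*$. Infinite holonomy is excluded by constructing a triholomorphic Killing field, and the finite groups are found from fixed point arguments, Weierstrass equations and crystallographic groups.
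\end{abstract}

\section{Introduction}

A sequence of anti-self-dual Einstein 4-manifolds with bounded curvature energy can develop bubbles which are complete, Ricci-flat, anti-self-dual and of finite energy. If the sequence does not collapse, the bubbles are asymptotically locally Euclidean (ALE). Wright \cite{Wright} proved that a non-flat ALE bubble is either one of Kronheimer's hyperk\"ahler manifolds or a cyclic quotient of a Gibbons-Hawking space, and so is always K\"ahler.

If the sequence collapses, other ends appear. The hyperk\"ahler bubbles are now known: by Sun and Zhang \cite{SZ} they fall into six families. A general bubble, however, is only locally hyperk\"ahler. The bundle $\Lambda^+$ of self-dual 2-forms is flat, and its holonomy group $H \subset SO(3)$ need not be trivial, or a priori even finite. We determine the possibilities.

\begin{maintheorem}
Let $X$ be a complete, non-compact, non-flat Ricci-flat anti-self-dual 4-manifold with $\int_X |\Rm|^2 d\mu < \infty$, and let $H$ be the holonomy group of $\Lambda^+$.
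\begin{enumerate}
\item The group $\pi_1(X)$ is finite, and $X = M/H$ for a hyperk\"ahler gravitational instanton $M$.
\item A non-trivial group $H$ occurs for some $M$ of a given type if and only if it is listed for that type in Table~\ref{T:main}.
\item $X$ is K\"ahler unless $H = \Z_2 \times \Z_2$. This exception occurs for exactly three types, ALH, ALH$^*_4$ and ALH$^*_8$, with $\chi(X) = 3$, $2$ and $1$ respectively. In particular, $X$ is K\"ahler if the volume of its balls is not $O(r^{4/3})$, and the exponent cannot be lowered.
\end{enumerate}
\end{maintheorem}

\begin{table}[ht]
\caption{The non-trivial holonomy groups of $\Lambda^+$. The types are recalled in Section~\ref{S:instantons}.}\label{T:main}
\centering
\begin{tabular}{|l|l|c|l|}
\hline
Family & Type of $M$ & $\chi(M)$ & $H$ \\
\hline\hline
ALE, ALF & $A_{k-1}$ & $k$ & $\Z_n$ with $n \mid k$ \\
 & $D_k$, $E_k$ & $k+1$ & none \\
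\hline
ALG & $II$ & 10 & $\Z_5$ \\
 & $III$ & 9 & $\Z_3$ \\
 & $IV$ & 8 & $\Z_2$, $\Z_4$ \\
 & $I_0^*$ & 6 & $\Z_2$, $\Z_3$ \\
 & $IV^*$ & 4 & $\Z_2$ \\
 & $III^*$, $II^*$ & 3, 2 & none \\
\hline
ALG$^*$ & $I_2^*$, $I_4^*$ & 4, 2 & $\Z_2$ \\
 & $I_1^*$, $I_3^*$ & 5, 3 & none \\
\hline
ALH & & 12 & $\Z_2$, $\Z_3$, $\Z_4$, $\Z_6$, $\Z_2 \times \Z_2$ \\
\hline
ALH$^*_d$ & $d = 2$ & 10 & $\Z_2$ \\
 & $d = 3, 9$ & 9, 3 & $\Z_3$ \\
 & $d = 4$; $d = 8$, $S \neq \F_1$ & 8, 4 & $\Z_2$, $\Z_4$, $\Z_2 \times \Z_2$ \\
 & $d = 6$ & 6 & $\Z_2$, $\Z_3$, $\Z_6$ \\
 & $d = 1, 5, 7$; $S = \F_1$ & $12 - d$ & none \\
\hline
\end{tabular}
\end{table}

\begin{remark}
The compact analogue is due to Hitchin \cite{Hitchin}. The ALE entries of the table are Wright's theorem, which we quote; the K\"ahler ALE case was also treated by \c{S}uvaina \cite{Suvaina}, who constructed the cyclic ALF quotients as well. Biquard and Minerbe \cite{BM} constructed ALH quotients (see also \cite[Introduction]{Hein}), and observed that Ricci-flat K\"ahler metrics with ALE, ALF, ALG or ALH asymptotics are finite quotients of hyperk\"ahler ones. We do not claim those examples. What is added here is finiteness without an assumed model at infinity, the completeness of the table, and the examples of types ALG, ALG$^*$ and ALH$^*$. Finiteness uses the recent theorem of Li and Zhang on asymptotic cones \cite{LZ}. They announce a companion paper on asymptotic models, which is not used here.
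\end{remark}

\begin{remark}
We determine the types and the groups, but not the moduli space of metrics for each entry. Anti-self-duality is essential to the proof, so the conjecture of Bando, Kasue and Nakajima \cite{BKN} on general Ricci-flat ALE spaces is not addressed.
\end{remark}

Two consequences are proved in Section~\ref{S:consequences}. The first extends Wright's energy bound to collapsed bubbles.

\begin{corollaryb}
For $X$ as in Theorem~A we have $\int_X |\Rm|^2 d\mu \geq 6\pi^2$, with equality only for a $\Z_2$ quotient of the Eguchi-Hanson space. If $X$ is not ALE, the integral equals $8\pi^2(1 + b_2(X))$.
\end{corollaryb}

\begin{corollaryc}
For $X$ as in Theorem~A, $b_2(X) = 0$ if and only if $X$ is a $\Z_k$ quotient of an ALE or ALF Gibbons-Hawking space with $k$ centers, the Atiyah-Hitchin manifold, or a quotient of one of the following kinds:
\[
I_4^*/\Z_2, \quad \mathrm{ALH}^*_9/\Z_3, \quad \mathrm{ALH}^*_8/\Z_4, \quad \mathrm{ALH}^*_8/(\Z_2 \times \Z_2), \quad \mathrm{ALH}^*_6/\Z_6.
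\]
\end{corollaryc}

\section{Gravitational instantons}\label{S:instantons}

A \emph{bubble} will mean a manifold $X$ as in Theorem~A, and a \emph{gravitational instanton} a hyperk\"ahler bubble. We write $r$ for the distance from a base point $p$. By Cheeger and Tian \cite{CT}, every bubble satisfies $|\Rm| \leq C(1+r)^{-2}$, so the following applies.

\begin{theorem}[Li-Zhang {\cite[Theorem 1.1, Corollary 1.3]{LZ}}]\label{T:LZ}
A complete non-compact Ricci-flat 4-manifold with quadratic curvature decay is the interior of a compact manifold with boundary. It has a unique asymptotic cone, which is a flat metric cone based at its vertex. If the cone is one-dimensional and the manifold is not flat, the cone is a ray.
\end{theorem}

Let $M$ be a gravitational instanton with K\"ahler forms $\omega_1, \omega_2, \omega_3$. Put $\omega = \omega_1$ and $\Omega = \omega_2 + i\omega_3$, and let $I$ be the complex structure of $\omega$. By \cite{SZ}, $M$ has one end, which is asymptotic to a model of type ALE, ALF, ALG, ALG$^*$, ALH or ALH$^*$. The volume growth is $r^4$, $r^3$, $r^2$, $r^2$, $r$ or $r^{4/3}$ respectively. We need the following facts, where the basis $\omega_a$ is chosen suitably.

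\smallskip
\emph{ALE.} These are simply connected, and are labelled by Dynkin diagrams \cite{Kronheimer}.

\emph{ALF.} Type $A_{k-1}$ consists of the multi-Taub-NUT spaces with $k$ centers \cite{Minerbe}. Type $D_k$, $k \geq 0$, has $\chi = k+1$ and $|\pi_1| \leq 2$. For $k \geq 2$ its intersection form is the negative of the root lattice $D_k$, and $k = 0$ is the Atiyah-Hitchin manifold \cite{CC2}. The end in type $A$, and a double cover of the end in type $D$, is a circle bundle with projection $x = (x_1,x_2,x_3)$ to the complement of a ball in $\R^3$. After scaling, its vertical generator $\xi$ satisfies $|\xi| \to 1$ and $dx_a = \iota_\xi \omega_a + o(1)$. The pointed limits at infinity are $\R^3 \times S^1$, with $\xi$ tending to the unit field along $S^1$. In type $D$ the deck involution reverses $\xi$.

\emph{ALG and ALG$^*$.} Here $(M,I) = S \setminus F$, where $S$ is a rational elliptic surface with a section, $F$ is a fiber, and $\operatorname{div} \Omega = -F$ \cite{CC3, CV}. The type of $M$ is the Kodaira type of $F$. It is one of $II$, $III$, $IV$, $I_0^*$, $IV^*$, $III^*$, $II^*$ for ALG, and $I_\nu^*$ with $1 \leq \nu \leq 4$ for ALG$^*$.

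\emph{ALH.} The end is exponentially asymptotic to a flat $\R_+ \times T^3$, and $M$ is diffeomorphic to $S \setminus F$ with $F$ a smooth fiber \cite{CC3}.

\emph{ALH$^*_d$.} Here $(M,I) = S \setminus D$, where $S$ is a weak del Pezzo surface of degree $d$, $D$ is a smooth anticanonical curve, and $\operatorname{div}\Omega = -D$. If $s_D$ is a section defining $D$, then $\omega$ is exponentially asymptotic to the Calabi model
\begin{equation}\label{E:Calabi}
\tfrac23\, \ddb \bigl(-\log |s_D|^2\bigr)^{3/2}.
\end{equation}
In particular $r^{-4/3}\log|s_D|$ tends to a negative constant. The form $\omega$ is determined by its volume form, its cohomology class and these asymptotics, and $\pi_1(M)$ is finite cyclic \cite{HSVZ}. We write $\F_1$ for the one-point blow-up of $\PP^2$.
\smallskip

In all cases $\pi_1(M)$ is finite. For $S \setminus F$, it is a quotient of the fundamental group of a smooth fiber, and $b_1 = 0$ because the components of $F$ are independent in $H_2(S;\R)$.

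\section{Setup and strategy}

Let $X$ be a bubble. Since the Ricci tensor and $W_+$ vanish, $\Lambda^+$ is flat. Let $M \to X$ be the covering defined by the kernel of its holonomy representation. Then $M$ is hyperk\"ahler, the deck group is $H$, and the action $\rho: H \to SO(3)$ on parallel self-dual forms is faithful. The metric on $X$ is K\"ahler if and only if $H$ fixes one of these forms. (A parallel anti-self-dual form would force $X$ to be flat.) For finite $H$ this means that $H$ is cyclic, so part 3 of Theorem~A follows from parts 1 and 2.

In Section~\ref{S:finite} we prove that $H$ is finite. Then $M$ is a gravitational instanton, and part 1 follows. Since $M$ has one end and finite fundamental group, $b_1 = b_3 = 0$ for both $M$ and $X$. The Euler characteristic and the Lefschetz formula give
\begin{equation}\label{E:Lefschetz}
\chi(M) = |H|\,(1 + b_2(X)), \qquad \operatorname{tr}\bigl(g \mid H_2(M;\R)\bigr) = -1 \quad (1 \neq g \in H).
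\end{equation}
Sections~\ref{S:ALF}--\ref{S:ALH} exclude everything outside Table~\ref{T:main}, and Section~\ref{S:examples} realizes every entry.

\section{Finiteness of the holonomy}\label{S:finite}

Suppose throughout this section that $H$ is infinite. By Theorem~\ref{T:LZ}, $\pi_1(X)$ is finitely generated, so it is virtually nilpotent \cite{Milnor, Gromov}. After passing to a finite cover we may assume that it is nilpotent. The closure of $H$ is then an infinite nilpotent subgroup of $SO(3)$, hence a circle. We may therefore assume that $\omega$ descends to $X$ and that
\[
h^*\Omega = \rho(h)\,\Omega, \qquad \rho: H \hookrightarrow U(1).
\]
As $H$ is finitely generated, $b_1(X) > 0$, and some $\gamma \in H$ has infinite order. The manifold $M$ has infinite energy, so by the $L^2$ curvature estimate of Cheeger and Naber \cite{CN} it does not have Euclidean volume growth.

We first identify the geometry at infinity, and then show that $X$ is locally a Gibbons-Hawking space. The contradiction will be the familiar one which prevents a periodic Gibbons-Hawking potential from staying positive.

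\subsection{Limits at infinity}

We use the theory of collapse with bounded curvature \cite{Fukaya, CFG}, in the manner of \cite{SZ}. Fix a ray $c$ in $X$ starting at $p$, and a lift $\tilde c$ to $M$. Take $r_i \to \infty$, divide all distances by $r_i$, and pass to subsequences as needed.

Pull the metric back by the exponential map to a ball of small fixed radius in the tangent space at $c(r_i)$. These metrics converge smoothly to a hyperk\"ahler metric on a ball $B$. The pseudogroups of short geodesic loops converge to a local Lie group $G$ of isometries of $B$ with nilpotent Lie algebra $\g$, and $B/G$ is an open set in the asymptotic cone of $X$. The group $G$ preserves $\omega$, and acts on $\Omega$ by a character which we still call $\rho$. We call $(B,G)$ a \emph{local limit}.

Likewise $(M, \tilde c(0), \tilde c(r_i))$ converges to a space $(C,o,q)$, and $H$ converges to a closed subgroup $A$ of $\operatorname{Isom}(C) \times U(1)$. The second component is the limit of $\rho$. The loops which lift to closed loops in $M$ converge to a closed subgroup $K \subset \ker\rho$ of $G$, and $B/K$ is a neighborhood of $q$ in $C$. Since $M$ collapses, $\dim K \geq 1$.

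\begin{lemma}\label{L:dimension}
The homomorphism $d\rho: \g \to i\R$ is non-zero, and its kernel has dimension at least $2$.
\end{lemma}

\begin{proof}
Consider any sequence $a_j \in A$ with $d(o,a_jo) \leq 1$. After passing to a subsequence, the elements $a_1^{-1}a_j$ move $q$ very little. They are therefore induced near $q$ by elements of a compact subset of $G$, with the same values of $\rho$. Hence, given a neighborhood $U$ of the identity in $G$, there are $j \neq l$ such that $a_j^{-1}a_l$ is induced near $q$ by some $g \in U$ with $\rho(g) = \rho(a_j^{-1}a_l)$.

First let $a_j$ be the limit of the fixed element $\gamma^j$. It fixes $o$, and $\rho(g) = \rho(\gamma)^{l-j} \neq 1$. Since $U$ is arbitrary, $d\rho \neq 0$.

Next, the unscaled displacement of $\tilde c(0)$ by $\gamma^n$ is unbounded and has bounded increments in $n$. So we can choose $n_i$ for which the scaled displacement tends to $1/j$. By changing $n_i$ by at most $\sqrt{r_i}$, we can also arrange that $\rho(\gamma^{n_i}) \to 1$. The limit $a_j$ has $d(o,a_jo) = 1/j$ and $\rho(a_j) = 1$. The resulting $g \in U$ lies in $\ker\rho$.

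If $g$ were in $K$, then $a_j^{-1}a_l$ would fix a neighborhood of $q$ pointwise. The limit of $\tilde c$ is a geodesic from $o$ to $q$ which meets the orbit $Ao$ only at $o$. Away from that orbit the curvature of $C$ is locally bounded below, so geodesics do not branch. Thus $a_j^{-1}a_l$ would fix the whole geodesic, and $a_jo = a_lo$, which is false. So $K$ is not open in $\ker\rho$, and $\dim\ker d\rho \geq \dim K + 1 \geq 2$.
\end{proof}

An isotropy subalgebra acts on $\g$ both skew-symmetrically and nilpotently, so it is central. At a point of a principal orbit it therefore acts trivially on the whole tangent space, and so vanishes. Hence the asymptotic cone of $X$ has dimension $4 - \dim\g \leq 1$. By Theorem~\ref{T:LZ} it is a ray. Thus $\dim\g = 3$, the orbits in $B$ are hypersurfaces, and the distance spheres of radius $r$ in $X$ have diameter $o(r)$.

The local limits at the points $c(sr_i)$, $0 < s < \infty$, patch together to a neighborhood $\hat X$ of a geodesic, on which $\g$ acts with orbits $\{s = \text{const}\}$. A sequence of tensors on $X$ with uniform rescaled derivative bounds subconverges to a $\g$-invariant tensor on $\hat X$. Its norms on the entire distance spheres converge to the norm of the limit. The same holds for tensors on $M$ transforming by $\rho$, with invariance replaced by equivariance.

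\begin{lemma}\label{L:model}
$\hat X$ is flat. It has local holomorphic Euclidean coordinates $(z,w)$, with $z = se^{i\varphi}$ and $\Omega = dz \wedge dw$, in which $\g$ is spanned by $\partial_\varphi$ and the translations of $w$.
\end{lemma}

\begin{proof}
The set of all local limits is compact, by a diagonal argument. Their Lie algebras all have dimension 3, so they vary continuously. By Lemma~\ref{L:dimension} and scaling, there is a constant $C_0$ such that at each point of the limit geodesic some $\eta \in \g$ satisfies
\begin{equation}\label{E:eta}
d\rho(\eta) = i, \qquad |\eta| \leq C_0 s.
\end{equation}

The algebra $\g$ is abelian or Heisenberg, so there is a non-zero central $\xi \in \ker d\rho$ with $\g/\R\xi$ abelian. This field is triholomorphic and nowhere zero, so the metric has the Gibbons-Hawking form
\[
V(dx^2 + |dz|^2) + V^{-1}\vartheta^2 .
\]
Here $x$ and $z$ are moment maps of $\xi$ for $\omega$ and $\Omega$, and $V = |\xi|^{-2}$ is harmonic on the base. The algebra $\g/\R\xi$ acts on the base by Euclidean motions preserving $V$. After adding a constant to $z$, the field $\eta$ acts as $\partial_\varphi$ plus a multiple of $\partial_x$. The rest of $\ker d\rho$ acts by translations commuting with $\eta$, hence by multiples of $\partial_x$. Thus, with $\varrho = |z| > 0$,
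\[
V = V_0 + V_1 \log\varrho, \qquad ds = \pm\sqrt{V}\,d\varrho .
\]
Since $s$ is unbounded, $\varrho$ increases to infinity with $s$, and so $V_1 \geq 0$. Let $\varrho_0$ be the limit of $\varrho$ as $s \to 0$. Then $s \leq \sqrt V (\varrho - \varrho_0)$, whereas $|\eta| \geq \sqrt V \varrho$. By (\ref{E:eta}), $\varrho \leq C_0(\varrho - \varrho_0)$ for all $\varrho > \varrho_0$, so $\varrho_0 = 0$. Positivity of $V$ now forces $V_1 = 0$. The metric is flat, $\xi$ is parallel, and the description of $\g$ follows.
\end{proof}

Mollify $r$ at scale $\epsilon r$, with $\epsilon$ tending to zero slowly at infinity. This gives a smooth proper function $t$ on $X$ such that $t/r_i \to s$ smoothly in every limit. By Lemma~\ref{L:model},
\[
|\nabla t| \to 1, \qquad |\nabla^2 t| = O(1/t), \qquad \Delta t = (1 + o(1))/t.
\]
Integrating the last equation gives
\begin{equation}\label{E:area}
\operatorname{Area}\{t = R\} = R^{1 + o(1)}.
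\end{equation}

\subsection{A harmonic 1-form}

Call a 1-form $\alpha$ harmonic if it is closed and coclosed. Then $|\alpha|^2$ is subharmonic, so $m(R) = \max_{t \leq R}|\alpha|$ is attained on $\{t = R\}$.

\begin{lemma}\label{L:alpha}
$X$ carries a non-zero harmonic 1-form $\alpha$ with $m(R) = R^{o(1)}$. In every limit, $\alpha$ normalized by $m(r_i)$ subconverges to a non-zero parallel form $\Real(c_0\,dw)$.
\end{lemma}

\begin{proof}
The invariant harmonic 1-forms on $\hat X$ are $\Real(c_0\,dw) + c_1\,d\varphi + c_2\,ds/s$. Those which are bounded as $s \to 0$ have $c_1 = c_2 = 0$. Elliptic estimates therefore give the following.

\smallskip
$(*)$ \emph{Let $\alpha_i \neq 0$ be harmonic on $\{t \leq 2r_i\}$, with $r_i \to \infty$ and $m(2r_i) \leq L\,m(r_i)$ for a fixed $L$. Then the normalized forms subconverge on $\{s < 2\}$ to a parallel form $\Real(c_0\,dw)$ of unit length, and $m(r_i)/m(r_i/2) \to 1$.}
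\smallskip

In particular, for $L \geq 2$ and $R \geq R_0(L)$, the inequality $m(2R) \leq L\,m(R)$ implies $m(R) \leq 2m(R/2)$. This can be iterated down to $R_0$.

The gradient lines of $t$ identify the end of $X$ with a product, and by the Hessian bound the metrics on the level sets change at most polynomially. So a non-zero class in $H^1(X;\R)$ has a representative of polynomial growth. Let $\alpha_R$ be the representative on $\{t \leq R\}$ of least $L^2$ norm. It is harmonic, and the mean value inequality \cite{LS} gives $m(R/2) \leq R^N$ for a fixed $N$. Its non-zero period bounds $m$ from below on a fixed compact set. Hence, for some $L$ independent of $R$, there is a dyadic radius $R' \in [\sqrt R, R/4]$ with $m(2R') \leq L\,m(R')$.

By iteration, $m$ at most doubles between consecutive dyadic radii from $R_0$ to $R'$. Normalize $\alpha_R$ by $m(R_0) = 1$ and let $R \to \infty$. A subsequence converges to a non-zero harmonic form $\alpha$ on $X$ with the same doubling property at all large dyadic radii. Applying $(*)$ to $\alpha$ gives $m(2R)/m(R) \to 1$, and the lemma follows.
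\end{proof}

\subsection{A Killing field}

On $M$, put $\beta = \iota_{\alpha^\sharp}\Omega$ and $\psi = d\beta$. Both transform by $\rho$, so their norms and the 3-form $\beta \wedge \bar\psi$ descend to $X$.

\begin{lemma}
$\psi = 0$.
\end{lemma}

\begin{proof}
Locally $\alpha = du$ with $u$ harmonic. The real and imaginary parts of $\psi$ are, up to sign, the forms $dd^cu$ for the complex structures of $\omega_2$ and $\omega_3$. These are primitive of type $(1,1)$, so $\psi$ is anti-self-dual. Let $e(R) = \max_{t = R}|\psi|$. Lemma~\ref{L:alpha} and interior estimates give $e(R) \leq R^{-1+o(1)}$. We claim that $e(R) = O(R^{-3/2})$.

An anti-self-dual form on $\hat X$ invariant under translations of $w$ can be written
\[
f_1\,dz \wedge d\bar w + f_2\,d\bar z \wedge dw + f_3\,(dz \wedge d\bar z - dw \wedge d\bar w),
\]
with the $f_j$ functions of $z$. It is closed if and only if $f_1$ is holomorphic, $f_2$ is antiholomorphic and $f_3$ is constant. If $\partial_\varphi$ also acts on it by $i$, it is therefore
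\begin{equation}\label{E:psi}
c_1\,dz \wedge d\bar w + c_2\,\bar z^{-2}\,d\bar z \wedge dw .
\end{equation}

Suppose that $R^{3/2}e(R)$ is unbounded. For $\delta > 0$, the ratio $e(R)/(R^{-3/2} + \delta R^{-1/2})$ tends to zero at infinity, so it attains its maximum at some $R_\delta$. As $\delta \to 0$ the maxima diverge, so $R_\delta \to \infty$. Rescale by $R_\delta$ and normalize $\psi$ by $e(R_\delta)$. In the limit we obtain a non-zero form (\ref{E:psi}) of norm at most $\max(s^{-3/2}, s^{-1/2})$. Letting $s \to \infty$ gives $c_1 = 0$, and letting $s \to 0$ gives $c_2 = 0$. This contradiction proves the claim.

Now Stokes' theorem and (\ref{E:area}) give
\[
\int_{t \leq R}|\psi|^2 d\mu = -\int_{t = R}\beta \wedge \bar\psi = O\bigl(R^{1 - 3/2 + o(1)}\bigr) \to 0. \qedhere
\]
\end{proof}

Put $\xi = I\alpha^\sharp$. The forms $\iota_\xi\omega = -\alpha$ and $\iota_\xi\Omega = i\beta$ are closed, so $\xi$ is a triholomorphic Killing field. By the Gibbons-Hawking ansatz, $V = |\xi|^{-2}$ is a harmonic function on $X$ away from the zeros of $\xi$. Thus $\min(V,L)$ is a bounded superharmonic function on $X$ for each $L > 0$.

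On the universal cover, $\beta = dZ$ for a holomorphic function $Z$, and $\pi_1(X)$ acts on $Z$ by affine maps with linear part $\rho$. This affine group is nilpotent and contains a non-trivial rotation. It contains no non-zero translation, since the iterated commutators of one with the rotation would never vanish. So it is abelian and has a fixed point. After adding a constant, $Z$ transforms by $\rho$, and $|Z|$ is a function on $X$.

We have $|Z| = O(t\,m(t))$, so $Z/(r_i\,m(r_i))$ subconverges in every limit. By Lemma~\ref{L:alpha} the differential of the limit is $c'dz$ with $c' \neq 0$, and by equivariance the limit is $c'z$. Hence $|Z| \to \infty$ at infinity.

Outside a compact set, $\log|Z|$ is therefore harmonic and tends to infinity. Apply the minimum principle there to $\min(V,L) + \epsilon\log|Z|$ and let $\epsilon \to 0$. This shows that $\min(V,L)$ attains its infimum on $X$, so it is constant. Thus $|\alpha|$ is constant, and $\alpha$ is parallel by the Bochner formula. A Ricci-flat 4-manifold with a parallel 1-form is flat, which is a contradiction. This proves that $H$ is finite, and with it part 1 of Theorem~A.

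\section{The ALE and ALF cases}\label{S:ALF}

If $M$ is ALE and $H \neq 1$, then $M$ has type $A_{k-1}$ and $H$ is cyclic \cite[Theorem A]{Wright}. Its order divides $k$ by (\ref{E:Lefschetz}).

Suppose that $M$ is ALF. Every isometry of $\R^3 \times S^1$ preserves the unit field along $S^1$ up to sign. Taking pointed limits at infinity, we see that each $g \in H$ satisfies
\begin{equation}\label{E:xi}
g_*\xi = \pm\xi + o(1).
\end{equation}

\subsection{Cyclic type}

Here $\xi$ is a global Killing field. The norm of the Killing field $g_*\xi \mp \xi$ is subharmonic and tends to zero, so $g_*\xi = \pm\xi$. We now argue as in \cite{Wright}. Since $dx_a = \iota_\xi\omega_a$, the group $H$ acts on $\R^3$ by Euclidean motions which permute the centers. It fixes their center of mass, and acts freely on the fiber over that point, which is a point or a circle. So $H$ is cyclic, and its order divides $k$.

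\subsection{Dihedral type}

We show that $H$ contains no element $g$ of prime order $\ell$.

Suppose that $\ell$ is odd. Since $\ell \mid k+1$, we have $k \geq 2$. If $k \neq 4$, the automorphisms of the lattice $D_k$ are signed permutations. One of odd order is conjugate to a permutation matrix and has non-negative trace, contradicting (\ref{E:Lefschetz}). If $k = 4$, then $\ell = 5$ does not divide the order $1152$ of the automorphism group. So $g$ acts trivially on $H_2$, again contradicting (\ref{E:Lefschetz}).

Suppose that $\ell = 2$, so that $\rho(g)$ is a half-turn. The double cover of the end is the cover on which the sign of $\xi$ is defined. By (\ref{E:xi}), $g$ has a lift $\hat g$ near infinity with $\hat g_*\xi = -\xi + o(1)$. The deck transformation $\hat g^2$ does not reverse $\xi$, so $\hat g^2 = 1$. We have $\hat g^*dx = P\,dx + o(1)$, where $P = -\rho(g)$ is the reflection in a plane. Define
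\[
y = \tfrac12\,(x + P\,\hat g^*x).
\]
Then $y \circ \hat g = Py$ and $dy = dx + o(1)$, so $y = x + o(r)$. Near infinity the linear homotopy from $x$ to $y$ consists of proper submersions. Hence the fibers of $y$ are circles, and they are nearly tangent to $\xi$. The fiber over a distant point of the plane fixed by $P$ is mapped to itself by $\hat g$ with reversed orientation. It contains a fixed point, which is impossible. Thus $H = 1$.

\section{The ALG and ALG$^*$ cases}

Write $M = S \setminus F$, with fibration $z: M \to \C$ and minimal Weierstrass equation
\[
y^2 = x^3 + a(z)x + b(z).
\]
Up to a constant, $\Omega = dz \wedge \kappa$ with $\kappa = dx/y$. Kodaira's classification of the fiber at infinity gives the following degrees.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$F$ & $II$ & $III$ & $IV$ & $I_0^*$ & $IV^*$ & $III^*$ & $II^*$ & $I_\nu^*$ \\
\hline
$\deg a$ & $\leq 3$ & $3$ & $\leq 2$ & $\leq 2$ & $\leq 1$ & $1$ & $\leq 0$ & $2$ \\
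$\deg b$ & $5$ & $\leq 4$ & $4$ & $\leq 3$ & $2$ & $\leq 1$ & $1$ & $3$ \\
\hline
\end{tabular}
\end{center}
For $I_0^*$, at least one of the two bounds is attained.

The boundary of $M$ is a torus bundle whose monodromy does not have the eigenvalue 1. So the radical of the intersection form on $H_2(M;\R)$ is spanned by the fiber class, and $H$ preserves this line. On a fiber, $\omega$ has positive integral and $\Omega$ has integral zero. It follows that $H$ preserves $\pm\omega$, so each element is holomorphic or antiholomorphic. Compact connected curves in $M$ lie in fibers, so $H$ acts on the base $\C$. Let $H_0$ be the subgroup of holomorphic elements.

\subsection{Holomorphic elements}

An element of $H_0$ acting trivially on the base acts freely on the smooth fibers, hence by translations. It preserves $\Omega$ and $\omega$, so it is the identity. Thus $H_0$ is cyclic, say of order $n$. After translating $z$, a generator $g$ acts by $z \mapsto \zeta z$, with $\zeta$ a primitive $n$th root of unity.

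\begin{lemma}
$a$ and $b$ are polynomials in $z^n$.
\end{lemma}

\begin{proof}
Assume $n > 1$. Since $g$ multiplies $\Omega$ and $dz$ by constants, $g^*\kappa = \lambda\kappa$ on the fibers for a constant $\lambda$. The Weierstrass coefficients are determined by the fiber together with $\kappa$, so
\[
a(\zeta z) = \lambda^{-4}a(z), \qquad b(\zeta z) = \lambda^{-6}b(z).
\]
Now $g$ acts freely on the fiber over $0$. That fiber is not of additive type: such a fiber is simply connected, and a holomorphic automorphism of it has positive Lefschetz number. If it is smooth, $g$ acts by a translation and $\lambda = 1$. If it is of multiplicative type, then $a(0)b(0) \neq 0$, so $\lambda^4 = \lambda^6 = 1$.
\end{proof}

From the degrees, $n$ divides $5$, $3$, $4$, $2$ for the types $II$, $III$, $IV$, $IV^*$ respectively. We have $n \leq 3$ for $I_0^*$, and $n = 1$ for $III^*$, $II^*$ and $I_\nu^*$ with $\nu \geq 1$.

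\subsection{Antiholomorphic elements}

Suppose that $\sigma \in H \setminus H_0$. Then $\rho(\sigma)$ is a half-turn, so $\sigma$ is an involution, and it fixes a real line in the base. The quotient by $\sigma$ of each smooth fiber over this line is a Klein bottle. Such a fiber is a rectangular torus, so its $j$-invariant lies in $[1728,\infty)$. Hence $j(\infty) \neq 0$. This excludes $II$, $IV$, $IV^*$ and $II^*$. It also excludes $I_0^*$ with $n = 3$, where $a$ is constant.

Next, $|H| = 2n$ divides $\chi(M)$. This excludes $III$, $III^*$, $I_1^*$, $I_3^*$, and $I_0^*$ with $n = 2$. There remains only $H = \Z_2$, with $F$ of type $I_0^*$, $I_2^*$ or $I_4^*$. So $H$ is as in Table~\ref{T:main}.

\section{The ALH and ALH$^*$ cases}\label{S:ALH}

The cross-section $Y$ of the end is a 3-torus, or a circle bundle of degree $d$ over a 2-torus.

\begin{lemma}
$H$ acts freely on a cross-section diffeomorphic to $Y$, and the induced action on $H_1(Y;\R)$ is faithful.
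\end{lemma}

\begin{proof}
Let $t$ be the arclength coordinate of the model end. Then $t/r \to 1$, $|\nabla t| \to 1$ and $|\nabla^2t| = O(1/r)$, and the same holds for $t \circ g$ with $g \in H$. Restrict such a function to a segment of length $\epsilon r$ at the far end of a minimizing geodesic from $p$, and let $r \to \infty$ and then $\epsilon \to 0$. This shows that its gradient differs from the tangent of the geodesic by $o(1)$. Hence $\nabla(t \circ g) - \nabla t \to 0$. The average of $t$ over $H$ is therefore an invariant function whose distant level sets are isotopic to $Y$.

Integration of parallel self-dual forms gives an equivariant map $H_2(Y;\R) \to \R^3$. In the ALH model it has rank 3. In the ALH$^*$ model it has rank 2, since $\omega$ is exact on the end and the periods of $\Omega$ are, up to a factor, those of its residue on $D$. An element acting trivially on $H_2(Y;\R)$ thus fixes a plane in $\R^3$, and so is trivial. Poincar\'e duality completes the proof.
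\end{proof}

Since $Y/H$ is an aspherical manifold, $\Gamma = \pi_1(Y/H)$ is a torsion-free extension of $\pi_1(Y)$ by $H$. In the ALH case, $\Gamma$ is the group of an orientable flat 3-manifold with holonomy $H$. By \cite[Theorem 3.5.5]{Wolf}, $H$ is trivial or one of
\begin{equation}\label{E:five}
\Z_2, \quad \Z_3, \quad \Z_4, \quad \Z_6, \quad \Z_2 \times \Z_2 .
\end{equation}

In the ALH$^*$ case, let $\Lambda \cong \Z$ be the center of $\pi_1(Y)$. Then $\Gamma/\Lambda$ is a plane crystallographic group with point group $H$. An element acts on $\Lambda$ by its determinant, because the commutator pairing is non-degenerate. If $\Gamma/\Lambda$ contained a reflection, a lift $\tau$ would invert $\Lambda$ and commute with $\tau^2 \in \Lambda$. It would then have finite order, which is impossible. The plane groups without reflections are $p1$, $p2$, $p3$, $p4$, $p6$, $pg$ and $pgg$. So a non-trivial $H$ is again in the list (\ref{E:five}), and its order divides $\chi(M) = 12 - d$.

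It remains to exclude $S = \F_1$. The group $H$ preserves the plane of periods, so each $g \in H$ is holomorphic or antiholomorphic. The space $H^0(S,\mathcal O(D))$ consists of the holomorphic functions $f$ on $M$ with
\[
\limsup_{r \to \infty}\ \frac{\log|f|}{-\log|s_D|} \leq 1 .
\]
Since $r \circ g = r + O(1)$ and $r^{-4/3}\log|s_D|$ has a non-zero limit, $g$ acts linearly or antilinearly on this space. As $D$ is very ample, $g$ extends to $S$. It preserves the unique $(-1)$-curve $E$, which meets $D$ once. So it acts on $E \setminus D \cong \C$ with finite order, and has a fixed point. Thus $H = 1$.

\section{Examples}\label{S:examples}

For the first row of Table~\ref{T:main}, see \cite{Wright, Suvaina}. For the others we give finite groups of holomorphic and antiholomorphic automorphisms which act freely on $S \setminus F$ or $S \setminus D$, and show that they preserve a metric. In the notation $\pm g^*\omega$, the minus sign is taken when $g$ is antiholomorphic. Such an element is non-trivial on $\Lambda^+$, so faithfulness needs to be checked only for holomorphic elements. Subgroups of the groups below give the remaining entries.

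\subsection{Rational elliptic surfaces}

We use Hein's construction \cite[Theorems 1.3 and 1.5 and their proofs]{Hein}. Let $F$ be a fiber of a rational elliptic surface $S$, let $\operatorname{div}\Omega = -F$, and let $\omega_S$ be a K\"ahler form on $S$. For large $\lambda$ there is a gravitational instanton on $M = S \setminus F$, of the type corresponding to $F$, with K\"ahler form
\[
\omega = \omega_0 + \ddb u, \qquad \omega_0 = \omega_S + \ddb\phi, \qquad \omega^2 = \lambda\,\Omega \wedge \bar\Omega .
\]
Here $u$ is bounded, and near $F$ the form $\omega_0$ is flat on the fibers and satisfies $\omega_0^2 = \lambda\,\Omega \wedge \bar\Omega$. (The correction by a form from the base in \cite{Hein} is $\ddb$-exact on $\C$, and is included in $\phi$.)

\begin{lemma}
If a finite group $H$ of holomorphic and antiholomorphic automorphisms of $S$ preserves $F$, then the metric can be chosen $H$-invariant.
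\end{lemma}

\begin{proof}
Average $\omega_S$ so that $\pm g^*\omega_S = \omega_S$ for all $g \in H$. Fix $g$ and put $\omega' = \pm g^*\omega$. Since $g$ has finite order it preserves $\Omega \wedge \bar\Omega$, so $\omega'^2 = \omega^2$. Moreover $\omega' - \omega = \ddb v$, where $v$ differs from $v_0 = \phi \circ g - \phi$ by a bounded function.

Near $F$, the forms $\omega_0$ and $\pm g^*\omega_0 = \omega_0 + \ddb v_0$ are flat on each fiber and have the same area. So $v_0$ is a function of the base coordinate $z$. They also have the same volume form, so $v_0$ is harmonic near $z = \infty$. After subtracting the real part of an entire function of $z$, we have $v = c\log|z| + O(1)$. In particular $v$ is bounded on one side.

Now $(\omega + \omega') \wedge \ddb v = 0$, so $v$ is harmonic for $\omega + \omega'$. The function $\log|z|$ is pluriharmonic near $F$ and tends to infinity. The maximum principle with this barrier shows that $v$ is constant, and $\omega' = \omega$.
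\end{proof}

\emph{Holomorphic actions.} These extend the cyclic ALH examples of \cite{BM}. Start with one of the rational elliptic surfaces
\[
y^2 = x^3 + \tau + 1, \qquad y^2 = x^3 + (\tau+1)x,
\]
and perform a logarithmic transformation of order $n$ on the smooth fiber $\tau = 0$ \cite[V.13]{BHPV}. Take $2 \leq n \leq 6$ in the first case and $2 \leq n \leq 4$ in the second. Let $S$ be the relatively minimal model of the normalized pullback under $\tau = z^n$.

The surface $S$ has no multiple fibers, and its Jacobian is given by the same equation with $\tau = z^n$. So it has Euler characteristic 12, $b_1 = 0$ and $K_S = -F$. It is therefore rational, and any $(-1)$-curve is a section. The deck group $\Z_n$ acts on $S$, and freely on $S \setminus F$. Its generator translates the fiber $z = 0$, so it multiplies $\Omega$ by a primitive $n$th root of unity. The first equation gives $F = IV^*$, $I_0^*$, $IV$, $II$, $I_0$ for $n = 2,\dots,6$. The second gives $F = I_0^*$, $III$, $I_0$ for $n = 2,3,4$. Here $I_0$ is a smooth fiber, which gives ALH.

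\smallskip
\emph{Antiholomorphic actions.} Consider a curve $y^2 = x(x^2 + px + q)$ with three distinct real roots. Let $c$ be complex conjugation, and let $T(x,y) = (q/x, -qy/x^2)$ be translation by $(0,0)$. A fixed point of the involution $Tc$ would have $|x|^2 = q$ and $y/x$ imaginary, so that $2\Real x + p = (y/x)^2 \leq 0$. This is impossible if $q < 0$ or if $p > 2\sqrt q$. In other words, $Tc$ is free when $0$ is not the smallest root.

This holds on all smooth fibers over real $z$ for the surfaces
\[
y^2 = x(x^2 - z^2 - 1), \qquad y^2 = x(x+1)(x-z), \qquad y^2 = x(x^2 + zx - 1),
\]
whose fibers at infinity are $I_0^*$, $I_2^*$ and $I_4^*$. The fixed set of $Tc$ on $S$ is a totally real surface contained in finitely many fibers, so it is empty.

Finally, take $y^2 = \prod(x - e_j)$ with $(e_1,e_2,e_3) = (0,\ 1+z^2,\ 2-z^2)$. The fibers at $0$ and $\infty$ are smooth. Let $T_j$ be translation by $(e_j,0)$, and let $\iota$ be induced by $z \mapsto -z$. Then $\{1,\ T_1\iota,\ T_2c,\ T_3c\iota\}$ is a group $\Z_2 \times \Z_2$. The element $T_1\iota$ is free on $S \setminus F$ and reverses $\Omega$. The other two are free because $e_2 > e_1$ for real $z$ and $e_3 > e_1$ for imaginary $z$. This gives the non-K\"ahler ALH entry.

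\subsection{Del Pezzo surfaces}

Let $D$ be a smooth anticanonical curve in a del Pezzo surface $S$, and let a finite group $H$ act on the pair. The Tian-Yau metric \cite{TY, HSVZ} on $S \setminus D$ has an exact K\"ahler form $\omega$ asymptotic to (\ref{E:Calabi}). By averaging, the Hermitian metric in (\ref{E:Calabi}) can be taken $H$-invariant. Then $\pm g^*\omega$ has the same class, volume form and asymptotics as $\omega$, so it equals $\omega$.

It is enough to find actions in which antiholomorphic elements have no fixed points, and non-trivial holomorphic elements have only isolated fixed points, all on $D$. Indeed, an automorphism of a rational surface has a fixed point. A non-trivial holomorphic element then acts on $D$ non-trivially with a fixed point, so it does not preserve the residue of $\Omega$. Below, $\zeta = e^{2\pi i/3}$.

\smallskip
$d = 9$. Take $D = \{x^2y + y^2z + z^2x = 0\} \subset \PP^2$ and $g = \diag(1,\zeta,\zeta^2)$. The fixed points are the three coordinate points. This gives $\Z_3$.

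\smallskip
$d = 8$. In $\PP^1 \times \PP^1$, let $D$ be the closure of $u + u^{-1} = i(v + v^{-1})$. It is smooth, and is preserved by
\[
g(u,v) = (v,-u), \qquad \sigma(u,v) = (-1/\bar u,\ 1/\bar v).
\]
The fixed points of $g^2$ are the four points with $u,v \in \{0,\infty\}$, which lie on $D$. Each of $\sigma$ and $g^2\sigma$ is antipodal on one factor. This gives $\langle g \rangle = \Z_4$ and $\langle g^2, \sigma \rangle = \Z_2 \times \Z_2$.

\smallskip
$d = 6$. Let $S$ be the toric del Pezzo surface compactifying $\{uvw = 1\}$, and let $D$ be the closure of the zero set of
\[
f = (u - u^{-1}) + \zeta(v - v^{-1}) + \zeta^2(w - w^{-1}).
\]
The map $g(u,v,w) = (v^{-1},w^{-1},u^{-1})$ has order 6 and rotates the boundary hexagon. So its non-trivial powers have finitely many fixed points, all in the torus. These lie on $D$ because $f \circ g = -\zeta^2 f$.

The curve $D$ meets the hexagon transversely. At a critical point of $f$ in the torus,
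\[
u + u^{-1} = \zeta(v + v^{-1}) = \zeta^2(w + w^{-1}) =: \lambda .
\]
The three summands of $f$ then have squares $\lambda^2 - 4\zeta^{2j}$, $j = 0,1,2$. Three numbers $p_j$ with sum zero satisfy $(\sum p_j^2)^2 = 2\sum p_j^4$, so $f = 0$ would give $9\lambda^4 = 6\lambda^4$. Then $u,v,w \in \{\pm i\}$, contradicting $uvw = 1$. So $D$ is smooth, and we obtain $\Z_6$.

\smallskip
$d = 4$. Let $S = \{\sum x_j^2 = \sum\lambda_jx_j^2 = 0\} \subset \PP^4$, with coordinates $x_0,\dots,x_4$.

For $\lambda = (0,1,-1,2,-2)$, take $D = \{x_2 = ix_1\}$ and $g(x) = (x_0,x_2,-x_1,x_4,x_3)$. The fixed points of $g^2$ on $S$ are the four points with $x_1 = x_2 = 0$. This gives $\Z_4$.

For $\lambda = (-2,-1,1,2,3)$, take $D = \{x_0 = 0\}$, and the group generated by $h = \diag(-1,-1,1,1,1)$ and complex conjugation $c$. The fixed points of $h$ on $S$ have $x_0 = x_1 = 0$. The first quadric is definite on the real points of $c$, and the second on those of $hc$. This gives $\Z_2 \times \Z_2$.

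In both cases $D$ is cut out in $\PP^3$ by two diagonal quadrics with distinct ratios of coefficients, so it is smooth.

\smallskip
$d = 3$. On $x^3 + y^3 + z^3 + w^3 = 0$, take $D = \{z = 0\}$ and $g = \diag(1,1,\zeta,\zeta^2)$. The fixed points have $z = w = 0$. This gives $\Z_3$.

\smallskip
$d = 2$. On $w^2 = x^4 + y^4 + z^4$ in $\PP(1,1,1,2)$, take $D = \{x = 0\}$ and $g(x,y,z,w) = (-x,y,z,-w)$. The fixed points have $x = w = 0$. This gives $\Z_2$.

\smallskip
Every entry of Table~\ref{T:main} has now been realized, and Theorem~A is proved.

\section{Consequences}\label{S:consequences}

\begin{proof}[Proof of Corollary B]
Suppose that $M$ is not ALE. The cross-sections of the model end at distance $r$ have area $O(r^2)$ and second fundamental form $O(r^{-1})$, and the curvature along them is $O(r^{-2})$. So the boundary term in the Gauss-Bonnet formula tends to zero, and $\int_M|\Rm|^2d\mu = 8\pi^2\chi(M)$. Dividing by $|H|$ and using (\ref{E:Lefschetz}) gives $8\pi^2(1 + b_2(X)) \geq 8\pi^2$.

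If $M$ is ALE, then as in \cite{Wright} the integral is $8\pi^2(\chi(X) - 1/|\Gamma|)$, where $\Gamma$ is the fundamental group at infinity. This is at least $8\pi^2$ if $\chi(X) \geq 2$. If $\chi(X) = 1$, then $X$ is a $\Z_k$ quotient of a Gibbons-Hawking space with $k \geq 2$ centers. The integral is then $8\pi^2(1 - k^{-2})$, which is least for $k = 2$.
\end{proof}

\begin{proof}[Proof of Corollary C]
By (\ref{E:Lefschetz}), $b_2(X) = 0$ exactly when $|H| = \chi(M)$. If $H = 1$, then $M$ is the Taub-NUT space or the Atiyah-Hitchin manifold. The other cases are read off from Table~\ref{T:main}.
\end{proof}

\end{document}
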